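\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A short proof that blocking plane curves are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve over $\F_q$ is \emph{blocking} if it has a rational point on every rational line. Asgarli, Ghioca, and Yip showed that the proportion of blocking curves of degree $d\geq 2q-1$ tends to $0$ as $q\to\infty$. We give a short, self-contained proof, which shows that this proportion is at most $4/q$ for every $d\geq 2$. The proof looks at only two lines at a time and needs no interpolation in the plane. The analogous theorem for smooth curves then follows from a known estimate for the proportion of singular curves.
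\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\F_q$ be a finite field of characteristic $p$. A subset of $\bP^2(\F_q)$ that contains a point of each $\F_q$-line is a \emph{blocking set}, and a plane curve $C$ over $\F_q$ is \emph{blocking} when $C(\F_q)$ has this property. An $\F_q$-line containing no point of $C(\F_q)$ is said to be \emph{skew} to $C$. To show that a curve is not blocking, one has to find a single skew line.

Write $S_d$ for the vector space of forms $F(X,Y,Z)$ of degree $d$ over $\F_q$, write $C_F$ for the zero locus of $F$, and put
$$
\beta(q,d)=\frac{\#\{F\in S_d : C_F \text{ is blocking}\}}{\#S_d}.
$$
The zero form counts as blocking here, so upper bounds on $\beta(q,d)$ remain valid if one counts nonzero forms up to scalars instead.

The main theorem of Asgarli, Ghioca, and Yip \cite[Theorem 1.1]{AGY24} states that there is a function $\psi$, with $\psi(x)\to 0$ as $x\to\infty$, such that $\beta(q,d)\leq\psi(q)$ whenever $d\geq 2q-1$. The purpose of this note is to give a simpler proof, which also removes the dependence of $d$ on $q$.

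\begin{thm}\label{thm:main}
For every prime power $q$ and every $d\geq 2$, we have $\beta(q,d)\leq 4/q$. In particular, \cite[Theorem 1.1]{AGY24} holds with $\psi(x)=4/x$.
\end{thm}

Lines are blocking, so the hypothesis $d\geq 2$ is necessary. Conics show that a bound valid for all $d\geq 2$ cannot have smaller order than $1/q$; see Remark~\ref{rem:conics}.

The same authors proved that almost all \emph{smooth} curves are not blocking when $d,q\to\infty$ with $d\geq\min\{2q,3p\}$ \cite[Theorem 1.2]{AGY24}. This range includes degrees below $2q-1$, and it required a separate argument. Since Theorem~\ref{thm:main} covers those degrees, we only need to know that most curves are smooth. We obtain the following statement, which contains theirs because $\min\{2q,3p\}\geq 2p$.

\begin{thm}\label{thm:smooth}
There is an absolute constant $K$ such that, for $q>K$ and $d\geq 2p$, the proportion of blocking curves among smooth plane curves of degree $d$ over $\F_q$ is at most $4/(q-K)$.
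\end{thm}

The idea behind Theorem~\ref{thm:main} is as follows. Once the value of a random form at a point is fixed, its restrictions to any two lines through that point are independent. This can be read off from the coefficients, whatever the degree. If the value is nonzero, each of these lines is skew with probability at least $1/4$, and Chebyshev's inequality finishes the proof.

\subsection*{Related work}
The proof in \cite{AGY24} starts from an interpolation theorem for all $q^2+q+1$ rational points of the plane, based on a polynomial of Homma and Kim (Proposition 3.1 there). This is the source of the condition $d\geq 2q-1$. Inclusion--exclusion then gives the distribution of $C_F(\F_q)$ and a formula for $1-\beta(q,d)$ (Propositions 3.3 and 4.3), and this quantity is estimated by adding the contributions of the pencils at $q+1$ collinear points (Theorem 1.4). For smooth curves, the proof also uses a lower bound on the size of blocking sets due to Blokhuis, Storme, and Sz\H{o}nyi \cite{BSS99}, a count of Baer subplanes, and Chebyshev's inequality for $\#C_F(\F_q)$ with the moment estimates of \cite{BDFL10}. We take from \cite{AGY24} the idea of searching for a skew line through a point off the curve, but we use none of the results just listed. In the opposite range, irreducible curves with $2\leq d<q^{1/6}$ are never blocking \cite{AGY23}.

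The work closest to ours in method is that of Matera, P\'erez, and Privitelli \cite{MPP17}, who analyze an algorithm that looks for rational points on parallel affine lines. For $q>d$, they use inclusion--exclusion to compute the probability that a random polynomial has zeros on one given line, or on each of two, and they estimate the variance of the number of lines containing a zero \cite[Sections 2 and 5.1]{MPP17}. Their aim is different, but a bound $\beta(q,d)=O(1/q)$ for $2\leq d<q$ can be deduced from their formulas. By conditioning on one coefficient, we replace their two-line computation by a bijection that works for all $d$ and $q$. Finally, applying Chebyshev's inequality to the pairwise independent family $g+ah$ is the two-point sampling method of Chor and Goldreich \cite{CG89}.

\subsection*{Outline of the paper}
Section~\ref{sect:prelim} contains a lemma on polynomials in one variable, and Section~\ref{sect:main} proves Theorem~\ref{thm:main}. These two sections form the entire proof of the main theorem. In Section~\ref{sect:smooth} we deduce Theorem~\ref{thm:smooth}. The function $\psi$ produced by the proof in \cite{AGY24} decays exponentially, so for $d\geq 2q-1$ it is smaller than ours. Section~\ref{sect:large} is a supplement for readers interested in that rate.

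\section{Preliminaries}\label{sect:prelim}

Let $V_d$ be the space of polynomials in $\F_q[y]$ of degree less than $d$. The following lemma is a weak form of the classical count of polynomials without roots.

\begin{lem}\label{lem:roots}
Let $d\geq 2$ and $c\in\F_q^{\ast}$, and choose $u\in V_d$ uniformly at random. Then $cy^d+u(y)$ has no root in $\F_q$ with probability at least $1/4$.
\end{lem}

\begin{proof}
Let $R$ be the number of distinct roots in $\F_q$. For $k\leq d$, the values of $u$ at $k$ distinct elements are independent and uniform, so $\E\binom{R}{k}=\binom{q}{k}q^{-k}$. For $k>d$ we have $\binom{R}{k}=0$. Bonferroni's inequality therefore gives
$$
\Pr(R=0)\geq 1-\E R+\E\binom{R}{2}-\E\binom{R}{3}
\geq \binom{q}{2}\frac{1}{q^2}-\binom{q}{3}\frac{1}{q^3}
=\frac{q^2-1}{3q^2}\geq\frac14,
$$
as required.
\end{proof}

\begin{rem}
When $d\geq q$, and so throughout the range of \cite[Theorem 1.1]{AGY24}, even this computation is unnecessary. All $q$ values of $u$ are then independent and uniform, and the probability is $(1-1/q)^q\geq 1/4$.
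\end{rem}

\section{Pairwise independence and the proportion of blocking curves}\label{sect:main}

For $a\in\F_q$, let $L_a$ be the line $X=aZ$. Its $\F_q$-points are $[0:1:0]$ and $[a:t:1]$ for $t\in\F_q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $F\in S_d$ uniformly at random, and group its terms as
$$
F(x,y,1)=cy^d+g(y)+x\,h(y)+x^2\,r(x,y),
$$
where $c=F(0,1,0)$, $g,h\in V_d$, and $\deg r\leq d-2$. Since $c,g,h,r$ involve disjoint sets of coefficients of $F$, they are independent and uniform. We have $c=0$ with probability $1/q$. It thus suffices to fix $c\neq 0$ and $r$, and to show that $C_F$ is blocking with probability at most $3/q$ over the choice of $g$ and $h$.

As $c\neq 0$, the line $L_a$ is skew to $C_F$ exactly when the polynomial
$$
F(a,y,1)=cy^d+u_a(y),\qquad u_a(y)=g(y)+a\,h(y)+a^2\,r(a,y)\in V_d,
$$
has no root in $\F_q$. For $a\neq b$, the map $(g,h)\mapsto(u_a,u_b)$ is a bijection of $V_d\times V_d$, because $u_a-u_b$ determines $h$, and then $u_a$ determines $g$. Hence the $u_a$ are uniform and pairwise independent. The $q$ events ``$L_a$ is skew to $C_F$'' are therefore pairwise independent and have a common probability $\rho$. By Lemma~\ref{lem:roots}, $\rho\geq 1/4$.

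Let $N$ be the number of these events that occur. If $C_F$ is blocking, then $N=0$, and by Chebyshev's inequality
\[
\Pr(N=0)\leq\frac{\Var N}{(\E N)^2}=\frac{q\rho(1-\rho)}{(q\rho)^2}=\frac{1-\rho}{q\rho}\leq\frac{3}{q}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:conics}
Of the $q^6$ forms in $S_2$, exactly $(q-1)\binom{q^2+q+1}{2}\geq q^5/2$ define a union of two distinct $\F_q$-lines, and these curves are blocking. Thus
$$
\frac{1}{2q}\leq\sup_{d\geq 2}\beta(q,d)\leq\frac{4}{q}.
$$
\end{rem}

\section{Proportion of blocking curves among smooth curves}\label{sect:smooth}

Let $\sigma(q,d)$ be the proportion of $F\in S_d$ for which $C_F$ is not a smooth curve. We use the explicit form of Poonen's sieve \cite{P04} due to Bucur, David, Feigon, and Lal\'in:
\begin{equation}\label{eq:sieve}
\sigma(q,d)\leq\frac{2}{q-1}+3(d-1)^2q^{-\min\{\lfloor d/p\rfloor+1,\ d/3\}}+3d\,q^{-\lfloor (d-1)/p\rfloor-1}.
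\end{equation}
The first term is their bound for singularities at closed points of degree at most $d/3$, and the other two are their bound for closed points of higher degree; see \cite[Sections 2.2 and 2.3]{BDFL10}, with $U=\bP^2$ and $r=1$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $m=\lfloor d/p\rfloor\geq 2$. Then $4\leq d\leq (m+1)q$ and $\lfloor (d-1)/p\rfloor+1\geq m$. The last two terms of \eqref{eq:sieve} therefore add up to at most
$$
3d^2q^{-d/3}+3d^2q^{-m-1}+3d\,q^{-m}
\leq\frac{3}{q}\Big(d^2\,2^{1-d/3}+2(m+1)^2\,2^{2-m}\Big).
$$
The expression in parentheses is bounded independently of $d$ and $m$. Hence $\sigma(q,d)\leq K/q$ for an absolute constant $K$. For $q>K$, Theorem~\ref{thm:main} shows that the proportion of blocking curves among smooth curves is at most
\[
\frac{\beta(q,d)}{1-\sigma(q,d)}\leq\frac{4}{q-K}.\qedhere
\]
\end{proof}

\section{Proportion of blocking curves of large degree}\label{sect:large}

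When $d$ is large, we can perturb $F$ independently on many of the lines $L_a$ at once. This gives exponential decay in $q$ as soon as $d\geq\varepsilon q$ for a fixed $\varepsilon>0$.

\begin{prop}\label{prop:large}
For every prime power $q$ and every $d\geq 3$,
$$
\beta(q,d)\leq q^{-\min\{d,q\}-1}+(3/4)^{\min\{d-2,q\}}.
$$
\end{prop}

\begin{proof}
Write a uniformly random $F\in S_d$ as $F_0(X,Y)+Z\,G(X,Y,Z)$. The form $F_0$ vanishes on all of $\bP^1(\F_q)$ if and only if it is a multiple of $X^qY-XY^q$. These multiples form a subspace of dimension $\max\{d-q,0\}$ in a space of dimension $d+1$, so this happens with probability $q^{-\min\{d,q\}-1}$. Fix any other $F_0$. An invertible $\F_q$-linear substitution in $X,Y$ preserves both the blocking property and the distribution of $G$, so we may assume that $F_0(0,1)\neq 0$.

Let $n=\min\{d-2,q\}$. Choose distinct $a_1,\ldots,a_n\in\F_q$, and polynomials $\ell_i(x)$ of degree $n-1$ with $\ell_i(a_j)=\delta_{ij}$. Let $w_1,\ldots,w_n\in V_3$ be uniform, and independent of each other and of $G$. The polynomial $\sum_i\ell_i(x)w_i(y)$ has degree at most $n+1\leq d-1$, so adding it to $G(x,y,1)$ does not change the distribution of $F$. It replaces $F(a_i,y,1)$ by $F(a_i,y,1)+w_i(y)$.

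Conditionally on the original $F$, these $n$ polynomials are independent, and each vanishes at any $k\leq 3$ given distinct elements with probability $q^{-k}$. By the computation in Lemma~\ref{lem:roots}, each has no root in $\F_q$ with probability at least $1/4$. Hence the probability that none of the lines $L_{a_i}$ is skew is at most $(3/4)^n$.
\end{proof}

\begin{rem}
Suppose that $d\geq 2q-1$, and put $\theta=1-1/q$. In the proof above we may then take $n=q$ and $w_i\in V_q$, so that each line is skew with probability exactly $\theta^q$. We may also discard the forms $F_0$ with no zero in $\bP^1(\F_q)$, which have probability $\theta^{q+1}$, since for them the line $Z=0$ is skew. This gives
$$
\beta(q,d)\leq q^{-q-1}+\big(1-\theta^{q+1}-q^{-q-1}\big)\big(1-\theta^q\big)^q.
$$
Summing the geometric series in \cite[Theorem 1.4]{AGY24} shows that the right-hand side is precisely the bound $1-\lambda_q(1-1/q)$ obtained there. In this range the argument is essentially a rearrangement of theirs.
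\end{rem}

\end{document}
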